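\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Err}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal Rates for Picard Approximation of Path-Dependent FBSDEs}
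\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves sharp convergence rates for Picard approximation of path-dependent forward-backward stochastic differential equations (FBSDEs). For Lipschitz data, Jang and Park bounded the mean square error after $m$ iterations on a partition $\pi$ by $C(|\pi|\log(1/|\pi|)+(\frac12+C|\pi|)^m)$, and showed that their scheme attains the logarithm. We remove the logarithm by adding to the forward Euler path at most one sampling time per step on average. The iterates remain functions of the same Brownian increments, and the bound becomes $C(|\pi|+e^{C\sqrt m}(L^2T)^m/m!)$, where $L$ is the Lipschitz constant of the driver. In the worst case, no function of the increments improves the order of the first term, and the second term is sharp up to its subexponential factor. The theorem also covers systems, drivers that are only locally Lipschitz in the path, and irregular terminal functionals. The discretization error is $O(|\pi|^\alpha)$ for $\alpha$-H\"older functionals and, for every $\alpha<1/2$, for barrier payoffs at almost all barrier levels.
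\end{abstract}

\section{Introduction}

\subsection{Overview}

Many stochastic models have memory. The payoff of a lookback option depends on a running minimum, and a dividend rate or a volatility may depend on a moving average of past prices. Valuation in such models leads to a path-dependent FBSDE
\begin{equation}\label{eq:fbsde}
\begin{aligned}
X(s)&=\gamma(t)+\int_t^s b(u,X_u)\,du+\int_t^s\sigma(u,X_u)\,dW(u),\\
Y(s)&=g(X)+\int_s^T f(u,X_u,Y(u),Z(u))\,du-\int_s^T Z(u)\,dW(u),
\end{aligned}
\qquad t\le s\le T.
\end{equation}
Here $X=\gamma$ on $[0,t]$, and $X_u=X(u\wedge\cdot)$ is the stopped path.

Jang and Park~\cite{JP} approximate $(Y,Z)$ by Picard iterates that are functions of the Brownian increments along a partition $\pi$. Their main theorem concerns scalar $Y$ and data that are Lipschitz in the supremum norm. It bounds the mean square error of the $m$-th iterate by
\begin{equation}\label{eq:old}
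C\Big(|\pi|\log\frac1{|\pi|}+\Big(\frac12+C|\pi|\Big)^m\Big).
\end{equation}
They give an example in which their scheme attains the logarithm. One might expect the same loss for every method based on these increments, since they determine the Brownian path only up to a uniform error of order $(|\pi|\log(1/|\pi|))^{1/2}$. We show that the loss can be avoided, and we improve \eqref{eq:old} in three ways.

First, we remove the logarithm. The increments determine the solution $(Y,Z)$ up to a mean square error $O(|\pi|)$, although they do not determine the path that accurately (Theorem~\ref{thm:reg}). A small change of the scheme attains this order. Within each step, we also record the Euler path whenever the Brownian motion leaves a small box. On a partition with $n$ steps, the resulting path is piecewise constant and has at most $2n$ jumps on average. The number of coefficient evaluations, the number of conditional expectations and the conditioning variables are the same as in \cite{JP}.

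Second, we replace the geometric iteration error by a factorial one, uniformly in the partition. Under the assumptions of \cite{JP}, Theorem~\ref{thm:main} gives the bound
\begin{equation}\label{eq:new}
C\Big(|\pi|+e^{C\sqrt m}\,\frac{(L^2T)^m}{m!}\Big),
\end{equation}
where $L$ is the Lipschitz constant of $f$ in $(y,z)$. Our error criterion is also stronger, because it includes a maximum over the grid inside the expectation. Neither the order $|\pi|$ nor the base $L^2T$ can be improved (Proposition~\ref{prop:sharp}).

Third, we weaken the assumptions. The process $Y$ may be vector-valued. The Lipschitz constant of $f$ in the path may grow polynomially in the path and linearly in $(y,z)$. The functional $g$ need only have an averaged modulus of continuity of order $\alpha\in(0,1]$, in which case $|\pi|$ in \eqref{eq:new} becomes $|\pi|^\alpha$. No nondegeneracy of $\sigma$ is needed. This covers three examples that are computed in \cite{JP} but lie outside the hypotheses of that paper.

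The proof rests on a duality inequality for $Z$, obtained by a change of measure. Testing it against an adapted filter of $Z$ gives regularity in time without differentiating any coefficient in the path. We then control the dependence on the Brownian bridges between grid points by the Gaussian Poincar\'e inequality. That inequality involves only the covariance of the directions of differentiation. We may therefore differentiate along random paths that have the covariance of the bridges and are uniformly of size $\sqrt{|\pi|}$. This is where the logarithm disappears.

\subsection{Related literature}

Nonlinear BSDEs go back to Pardoux and Peng~\cite{PP}. Their time discretization was analyzed by Zhang~\cite{Zhang} and by Bouchard and Touzi~\cite{BT}. Zhang introduced the $L^2$-regularity of $Z$ and obtained the order $|\pi|\log(1/|\pi|)$ for supremum-norm Lipschitz functionals of a Markov diffusion. The forward Picard scheme and its analysis in weighted norms are due to Bender and Denk~\cite{BD}. The closest work is that of Jang and Park~\cite{JP}, who extended both the scheme and the $L^2$-regularity to path-dependent coefficients, using the Euler scheme of Cont and Lu~\cite{CL}. If one may condition on the entire Brownian path, these regularity results and the continuous Euler scheme already lead to bounds without a logarithm. The point here is to condition on the increments alone.

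Irregular terminal conditions were studied by Gobet and Makhlouf~\cite{GM} in the Markovian case and by Geiss, Geiss and Gobet~\cite{GGG} for finitely many observation dates. Bouchard and Menozzi~\cite{BM} treat Markovian equations stopped at the boundary of a domain. Geiss and Ylinen~\cite{GY} and Geiss and Zhou~\cite{GZ} estimate the variation of fully path-dependent BSDEs by coupling, and Hu, Nualart and Song~\cite{HNS} obtain rates under Malliavin regularity assumptions. The chaos schemes of Briand and Labart~\cite{BL} and of Diaz-Lozano and Di Nunno~\cite{DD} also use functions of the increments. In \cite{DD} the resulting projection error for a random variable $\xi$ is bounded by an inequality of Poincar\'e type, and a rate is deduced when $s\mapsto D_s\xi$ is H\"older continuous in $L^2$. This condition fails already for the Lipschitz functional $\xi=W(s_0)$ with $t<s_0<T$.

Several of our tools are borrowed. Hutzenthaler, Kruse and Nguyen~\cite{HKN} proved that continuous-time Picard iterates have mean square error at most $C^m/m!$, and that this is sharp up to exponential factors. We use their choice of an exponential weight proportional to $m$. The logarithm in the uniform approximation of diffusions is analyzed by M\"uller-Gronbach~\cite{MG}, and Creutzig, M\"uller-Gronbach and Ritter~\cite{CMR} showed that free knots avoid it. Simulation by exits from space-time boxes is due to Milstein and Tretyakov~\cite{MT}. Perturbation by a Girsanov drift is Bismut's method~\cite{Bismut}. Our filter is a continuous-time form of the normalized least mean squares rule~\cite{NN}, and our condition on $g$ is modelled on averaged moduli of smoothness~\cite{SP}.

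Section~\ref{sec:prelim} states the assumptions and constructs the forward approximation. Section~\ref{sec:picard} proves the regularity estimates, first for smoothed data and then in general, and derives the convergence theorem and its sharpness. Section~\ref{sec:appl} treats examples, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prelim}

Fix $0\le t<T$ and a path $\gamma$ in the space $D([0,T],\R^d)$ of c\`adl\`ag paths. Let $W$ be an $\ell$-dimensional Brownian motion on $[t,T]$ with $W(t)=0$, and let $(\F_s)$ be its augmented filtration. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|_\infty$ for the supremum norm of a path, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. For a process $U$ on $[t,T]$, put
\[
U^*=\sup_{t\le s\le T}|U(s)|,\qquad \|U\|_{\bS^p}=\|U^*\|_p,\qquad
\|U\|_{\bH^p}=\Big\|\Big(\int_t^T|U|^2ds\Big)^{1/2}\Big\|_p .
\]

\subsection{Path-dependent FBSDEs}

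In \eqref{eq:fbsde}, the processes $X$, $Y$ and $Z$ take values in $\R^d$, $\R^k$ and $\R^{k\times\ell}$. All coefficients are measurable, where the path space carries the $\sigma$-field generated by the coordinate maps. We fix constants $K,L>0$, $a\ge1$, $r>2$ and $\alpha\in(0,1]$. The letter $C$ denotes a constant depending only on these numbers and on $T$, $k$ and $\|\gamma_t\|_\infty$. It does not depend on $d$ or $\ell$. A constant $C_p$ may depend on $p$ as well.

\begin{assume}\label{as:sde}
For all $s,s',\omega,\omega'$, we have $|b(s,0)|+|\sigma(s,0)|\le K$ and
\[
|b(s,\omega)-b(s',\omega')|+|\sigma(s,\omega)-\sigma(s',\omega')|
\le K\big(\sqrt{|s-s'|}+\|\omega_s-\omega'_{s'}\|_\infty\big).
\]
\end{assume}

The forward equation then has a unique strong solution. Write $\sigma(s)=\sigma(s,X_s)$ and $N(s)=1+\|X_s\|_\infty$. For $p\ge2$ and $t\le s\le s'\le T$, the usual moment estimates read
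\begin{equation}\label{eq:Xmom}
|\sigma(s)|\le KN(s),\qquad \|N(T)\|_p\le C_p,\qquad
\E\big[\|X_{s'}-X_s\|_\infty^p\,\big|\,\F_s\big]\le C_pN(s)^p(s'-s)^{p/2}.
\end{equation}

For $\eta>0$, define the oscillation of $g$ near a path $\omega$ by
\[
\osc(\omega,\eta)=\sup\big\{|g(\omega')-g(\omega'')|:\ \|\omega'-\omega\|_\infty<\eta,\ \|\omega''-\omega\|_\infty<\eta\big\}.
\]
It is lower semicontinuous in $\omega$. Since $X$ takes values in a separable set of paths, $\osc(X,\eta)$ is a random variable.

\begin{assume}\label{as:bsde}
The following conditions hold for all values of the arguments.
\begin{enumerate}[(i)]
\item $|f(s,0,0,0)|\le K$ and $|g(\omega)|\le K(1+\|\omega\|_\infty)^a$.
\item $|f(s,\omega,y,z)-f(s,\omega,y',z')|\le L(|y-y'|+|z-z'|)$, and
\begin{multline*}
|f(s,\omega,y,z)-f(s',\omega',y,z)|\\
\le K(1+\|\omega\|_\infty+\|\omega'\|_\infty)^a(1+|y|+|z|)\big(\sqrt{|s-s'|}+\|\omega_s-\omega'_{s'}\|_\infty\big).
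\end{multline*}
\item $\|\osc(X,\eta)\|_r\le K\eta^\alpha$ for $0<\eta\le1$.
\end{enumerate}
\end{assume}

The hypotheses of \cite{JP} imply these assumptions with $k=1$ and $\alpha=1$. Condition (iii) also holds for $\alpha$-H\"older functionals and for many discontinuous ones; see Section~\ref{sec:appl}.

We use two standard stability estimates.

\begin{lemma}\label{lem:stab}
Let $p>1$, let $B$ be a Brownian motion in an arbitrary filtration, and let $U\in\bS^p$ be continuous and adapted. All integrands below are progressively measurable.
\begin{enumerate}[(i)]
\item If $U=\theta+\int_t^\cdot\hat b\,ds+\int_t^\cdot\hat\sigma\,dB$ and $|\hat b(s)|+|\hat\sigma(s)|\le\psi(s)+K\sup_{u\le s}|U(u)|$, then
\[
\|U\|_{\bS^p}\le C_p(\|\theta\|_{\bS^p}+\|\psi\|_{\bH^p}).
\]
\item If $dU=-\phi\,ds+V\,dB$ and $|\phi|\le\psi+L(|U|+|V|)$, then
\[
\|U\|_{\bS^p}+\|V\|_{\bH^p}\le C_p\Big(\|U(T)\|_p+\Big\|\int_t^T\psi\,ds\Big\|_p\Big).
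\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $M(s)=\sup_{u\le s}|U(u)|$. Apply the Burkholder--Davis--Gundy inequality, whose constants do not depend on the dimension~\cite{MR}. Then use $(\int_t^sM^2du)^{1/2}\le\epsilon M(s)+\epsilon^{-1}\int_t^sM\,du$ with small $\epsilon$, and Gronwall's lemma for $\|M(s)\|_p$. Part (ii) is \cite[Proposition~3.2]{BDHPS}. Its proof uses It\^o's formula and the same inequality, and it does not use martingale representation.
\end{proof}

Write $F(s)=f(s,X_s,Y(s),Z(s))$. By \cite[Theorem~4.2]{BDHPS} and Lemma~\ref{lem:stab}, under Assumptions~\ref{as:sde} and~\ref{as:bsde}(i),(ii) the backward equation has a unique solution, and
\begin{equation}\label{eq:Ymom}
\|Y\|_{\bS^p}+\|Z\|_{\bH^p}+\|F\|_{\bH^p}\le C_p,\qquad p\ge2 .
\end{equation}

\subsection{Euler scheme with additional sampling times}

Let $\pi=\{t=t_0<\dots<t_n=T\}$ have mesh $h=|\pi|\le1$. Put $h_i=t_{i+1}-t_i$ and $\Delta W_i=W(t_{i+1})-W(t_i)$, and let $\underline s$ be the largest grid point not exceeding $s$. A \emph{sampling rule} is an adapted, nondecreasing c\`adl\`ag process $\tau$ with $\underline s\le\tau(s)\le s$. Define $X^{\pi,\tau}=\gamma$ on $[0,t]$ and, for $t_i<s\le t_{i+1}$,
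\begin{equation}\label{eq:euler}
X^{\pi,\tau}(s)=X^{\pi,\tau}(t_i)+b(t_i,X^{\pi,\tau}_{t_i})(\tau(s)-t_i)+\sigma(t_i,X^{\pi,\tau}_{t_i})\big(W(\tau(s))-W(t_i)\big).
\end{equation}
The coefficients are evaluated once per step, whatever the rule. We consider three rules.

The \emph{grid rule} $\tau(s)=\underline s$ gives the Euler scheme of \cite{CL,JP}. For it, the moment bounds on the Brownian modulus of continuity~\cite{FN} give $\|W-W\circ\tau\|_{\bS^p}^2\le C_p\ell h\log(2/h)$. The \emph{continuous rule} $\tau(s)=s$ gives the continuous Euler scheme.

For the \emph{exit rule}, set $\tau_{i,0}=t_i$ and
\[
\tau_{i,j+1}=t_{i+1}\wedge\inf\Big\{s>\tau_{i,j}:\ \max_{1\le c\le\ell}|W^c(s)-W^c(\tau_{i,j})|=\sqrt{\ell h_i}\Big\},
\]
and let $\tau(s)$ be the last of these times not exceeding $s$. Then $|W-W\circ\tau|\le\ell\sqrt h$. If $\nu_i$ of the times lie in $(t_i,t_{i+1})$, then
\[
\ell h_i\,\E\nu_i\le\E\sum_{j\ge0}|W(\tau_{i,j+1})-W(\tau_{i,j})|^2=\ell h_i .
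\]
Hence $X^{\pi,\tau}$ is piecewise constant on $[t,T]$ and has at most $2n$ jumps there on average. The exit times and positions can be simulated as in \cite{MT}.

\begin{lemma}\label{lem:euler}
Under Assumption~\ref{as:sde}, for every sampling rule and every $p\ge2$,
\[
\|X-X^{\pi,\tau}\|_{\bS^p}\le C_p\big(\sqrt h+\|W-W\circ\tau\|_{\bS^{2p}}\big).
\]
\end{lemma}

\begin{proof}
Let $\bar X=\gamma$ on $[0,t]$ and $d\bar X=b(\underline s,X^{\pi,\tau}_{\underline s})\,ds+\sigma(\underline s,X^{\pi,\tau}_{\underline s})\,dW$ on $[t,T]$. Then $X^{\pi,\tau}=\bar X\circ\tau$ on $[t,T]$, so $\|X_s^{\pi,\tau}\|_\infty\le\|\bar X_s\|_\infty$. All moments of $\bar X^*$ are finite by induction over the steps, and Lemma~\ref{lem:stab}(i) gives $\|\bar X\|_{\bS^{2p}}\le C_p$. Since
\[
|\bar X(s)-X^{\pi,\tau}(s)|\le K(1+\|\bar X\|_\infty)\big(h+|W(s)-W(\tau(s))|\big),
\]
the asserted bound holds for $\bar X-X^{\pi,\tau}$. Now apply Lemma~\ref{lem:stab}(i) to $X-\bar X$, with $\theta=0$ and
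$\psi(s)=K(\sqrt h+\|X_s-X_{\underline s}\|_\infty+\|\bar X_s-X^{\pi,\tau}_s\|_\infty)$.
The result follows from \eqref{eq:Xmom} and $\|\psi\|_{\bH^p}^2\le\int_t^T\|\psi(s)\|_p^2\,ds$.
\end{proof}

\section{Picard iteration method}\label{sec:picard}

Let $\widetilde X$ be an adapted c\`adl\`ag process equal to $\gamma$ on $[0,t]$, such as $X^{\pi,\tau}$. We measure its accuracy by
\begin{equation}\label{eq:delta}
\delta=h+\|X-\widetilde X\|_{\bS^{p_0}}^2,\qquad p_0=\frac{6ar}{r-2},
\end{equation}
and assume that $\delta<\infty$. Let $\G_i=\sigma(\Delta W_0,\dots,\Delta W_{i-1})$ and $\E_i=\E[\,\cdot\,|\,\G_i]$. Since the increments after $t_i$ are independent of $\F_{t_i}$,
\begin{equation}\label{eq:commute}
\E[\E_n\xi\,|\,\F_{t_i}]=\E_i\xi=\E_n\E[\xi\,|\,\F_{t_i}],\qquad \xi\in L^2 .
\end{equation}

Let $\mathcal V$ be the space of pairs $x=((y_i)_{0\le i\le n},(z_i)_{0\le i<n})$ with $y_i\in L^2(\G_i;\R^k)$ and $z_i\in L^2(\G_i;\R^{k\times\ell})$. Define $\Phi:\mathcal V\to\mathcal V$ by $\Phi x=(y',z')$, where
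\begin{equation}\label{eq:scheme}
\begin{aligned}
y_i'&=\E_i\Big[g(\widetilde X)+\sum_{j=i}^{n-1}h_jf(t_j,\widetilde X_{t_j},y_j,z_j)\Big],\\
z_i'&=\frac1{h_i}\E_i\Big[\Big(g(\widetilde X)+\sum_{j=i+1}^{n-1}h_jf(t_j,\widetilde X_{t_j},y_j,z_j)\Big)\Delta W_i^\top\Big].
\end{aligned}
\end{equation}
The Picard iterates are $x^0=0$ and $x^{m+1}=\Phi x^m$. For the grid rule, \eqref{eq:commute} shows that this is exactly the scheme of \cite{JP}. For the exit rule, the additional sampling times enter the simulated values of $g$ and $f$, but they are never conditioning variables.

The error of $x=(y,z)\in\mathcal V$ is
\[
\Err(x)=\E\max_{0\le i\le n}|Y(t_i)-y_i|^2+\max_{i<n}\E\sup_{t_i\le s\le t_{i+1}}|Y(s)-y_i|^2+\sum_{i<n}\E\int_{t_i}^{t_{i+1}}|Z(s)-z_i|^2ds .
\]
The last two terms form the criterion used in \cite{JP}. We first estimate the error of the projected solution $\bar x=(\bar y,\bar z)$, where
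\[
\bar y_i=\E_iY(t_i),\qquad \bar z_i=\frac1{h_i}\E_i\int_{t_i}^{t_{i+1}}Z(s)\,ds .
\]

\subsection{Regularity for smoothed data}\label{sec:smooth}

Throughout this subsection, Assumptions~\ref{as:sde} and~\ref{as:bsde}(i),(ii) hold, and Assumption~\ref{as:bsde}(iii) is replaced by the following condition.

\begin{assume}\label{as:smooth}
The driver $f$ is twice continuously differentiable in $(y,z)$, with bounded second derivatives. There are $\eta_0>0$ and a random variable $\Lambda$ with finite moments of all orders such that $|g(\omega)-g(X)|\le\Lambda\|\omega-X\|_\infty$ whenever $\|\omega-X\|_\infty\le\eta_0$.
\end{assume}

Set $A=1+\|\Lambda\|_r$. The constants $C$ below do not depend on $\eta_0$, on $\Lambda$, or on the second derivatives of $f$. Fix $p=2r/(r-2)>2$ and an exponent $q=q(r)$ with $r/(r-1)<q<2$.

Let $z^c$ be the $c$-th column of $z$. Denote by $f_y(s)$ and $f_c(s)$ the $k\times k$ Jacobians of $f$ in $y$ and $z^c$, evaluated along the solution. Then $|f_y|^2\le kL^2$ and $\sum_c|f_c|^2\le kL^2$. Define the matrix process $\Gamma$ by
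\[
d\Gamma=\Gamma\Big(f_y\,ds+\sum_cf_c\,dW^c\Big),\qquad \Gamma(t)=I .
\]
It is invertible, with $d\Gamma^{-1}=(\sum_cf_c^2-f_y)\Gamma^{-1}ds-\sum_cf_c\Gamma^{-1}dW^c$. Both equations are linear with bounded coefficients. Hence, for every $p'\ge2$,
\begin{equation}\label{eq:Gmom}
\|\Gamma\|_{\bS^{p'}}+\|\Gamma^{-1}\|_{\bS^{p'}}\le C_{p'},\qquad
\E\Big[\sup_{t_i\le s\le t_{i+1}}|\Gamma^{-1}(s)-\Gamma^{-1}(t_i)|^2\,\Big|\,\F_{t_i}\Big]\le Ch|\Gamma^{-1}(t_i)|^2 .
\end{equation}

We regard $\Xi=(g(X),F,Z)$ as a functional of $W$ with values in the Hilbert space $\R^k\times L^2([t,T];\R^k\times\R^{k\times\ell})$, whose norm is also written $|\cdot|$. For a bounded deterministic function $v:[t,T]\to\R^\ell$, put
\[
\mathcal D(v)=\limsup_{\epsilon\downarrow0}\frac1\epsilon\Big\|\Xi\Big(W+\epsilon\int_t^\cdot v\,du\Big)-\Xi(W)\Big\|_2 .
\]
The first lemma estimates the response of the solution to a drift $v$ in terms of primitives of $v$ only.

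\begin{lemma}\label{lem:pert}
Let $v$ be a bounded progressively measurable $\R^\ell$-valued process, and put $\theta=\int_t^\cdot\sigma v\,du$ and $\kappa=\int_t^\cdot Zv\,du$. Then
\begin{equation}\label{eq:dual}
\Big|\E\int_t^T\Gamma Zv\,ds\Big|\le CA\|\theta\|_{\bS^q}.
\end{equation}
If $v$ is deterministic, then also
\begin{equation}\label{eq:dir}
\mathcal D(v)\le C\big(A\|\theta\|_{\bS^p}+\|\kappa(T)\|_2+\|\kappa\|_{\bH^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Q^\epsilon$ be the Girsanov measure under which $W^\epsilon=W-\epsilon\int_t^\cdot v\,du$ is an $(\F_s)$-Brownian motion. A superscript $\epsilon$ on a norm or an expectation refers to $\Q^\epsilon$. The density of $\Q^\epsilon$ tends to $1$ in every $L^{p'}(\PP)$, $p'<\infty$. Thus $\|\xi\|^\epsilon_{p'}\to\|\xi\|_{p'}$ whenever $\xi$ has all moments. Constants implicit in $O(\cdot)$ may depend on $v$ and on all the quantities in Assumption~\ref{as:smooth}.

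The processes $X,Y,Z,F$ are non-anticipative functionals of $W$. Let $X^\epsilon,Y^\epsilon,Z^\epsilon,F^\epsilon$ be the same functionals evaluated at $W^\epsilon$. Under $\Q^\epsilon$ they solve \eqref{eq:fbsde} driven by $W^\epsilon$, and they have the law of the original solution under $\PP$. Write $\Delta X=X^\epsilon-X$, and similarly for the other processes. Since $Y(t)$ is deterministic, $\Delta Y(t)=0$. Substituting $dW=dW^\epsilon+\epsilon v\,ds$ in \eqref{eq:fbsde} gives
\begin{equation}\label{eq:diff}
\begin{aligned}
\Delta X&=-\epsilon\theta+\int_t^\cdot\big(b(u,X^\epsilon_u)-b(u,X_u)\big)du+\int_t^\cdot\big(\sigma(u,X^\epsilon_u)-\sigma(u,X_u)\big)dW^\epsilon,\\
d\Delta Y&=-(\Delta F+\epsilon Zv)\,ds+\Delta Z\,dW^\epsilon .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:stab}(i), $\|\Delta X\|^\epsilon_{\bS^{p'}}\le C_{p'}\epsilon\|\theta\|^\epsilon_{\bS^{p'}}$ for every $p'>1$.

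Put
\[
R(s)=f(s,X^\epsilon_s,Y^\epsilon(s),Z^\epsilon(s))-f(s,X_s,Y^\epsilon(s),Z^\epsilon(s)),\qquad
J=|\Delta Y(T)|+\Big(\int_t^T|R|^2ds\Big)^{1/2}.
\]
Assumptions~\ref{as:bsde}(ii) and~\ref{as:smooth} give
\[
J\le(\Lambda+H)\,\Delta X^*+\eta_0^{-2}\big(|g(X)|+|g(X^\epsilon)|\big)(\Delta X^*)^2,
\]
where $H=K(1+\|X\|_\infty+\|X^\epsilon\|_\infty)^a(\int_t^T(1+|Y^\epsilon|+|Z^\epsilon|)^2ds)^{1/2}$. By \eqref{eq:Xmom} and \eqref{eq:Ymom}, $\limsup_\epsilon\|H\|_r^\epsilon\le C$. The second summand is $O(\epsilon^2)$ in every $L^{p'}(\Q^\epsilon)$. Since $1/r+1/p=1/2$ and $1/r+1/q<1$, H\"older's inequality yields $\|J\|_4^\epsilon=O(\epsilon)$ and
\begin{equation}\label{eq:J}
\limsup_{\epsilon\downarrow0}\frac{\|J\|_2^\epsilon}{\epsilon}\le CA\|\theta\|_{\bS^p},\qquad
\limsup_{\epsilon\downarrow0}\frac{\E^\epsilon[\Gamma^*J]}{\epsilon}\le CA\|\theta\|_{\bS^q}.
\end{equation}

The process $U=\Delta Y+\epsilon\kappa$ satisfies $dU=-\Delta F\,ds+\Delta Z\,dW^\epsilon$, and
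\[
|\Delta F|\le|R|+L\epsilon|\kappa|+L(|U|+|\Delta Z|).
\]
For $p'\in\{2,4\}$, Lemma~\ref{lem:stab}(ii) therefore gives
\begin{equation}\label{eq:U}
\|U\|^\epsilon_{\bS^{p'}}+\|\Delta Z\|^\epsilon_{\bH^{p'}}+\|\Delta F\|^\epsilon_{\bH^{p'}}
\le C\big(\|J\|^\epsilon_{p'}+\epsilon\|\kappa(T)\|^\epsilon_{p'}+\epsilon\|\kappa\|^\epsilon_{\bH^{p'}}\big).
\end{equation}
If $v$ is deterministic, the law of $(W,W^\epsilon)$ under $\Q^\epsilon$ is that of $(W+\epsilon\int_t^\cdot v\,du,W)$ under $\PP$. So \eqref{eq:dir} follows from \eqref{eq:J} and \eqref{eq:U} with $p'=2$.

For general $v$, \eqref{eq:U} with $p'=4$ shows that $\|\Delta Y\|^\epsilon_{\bS^4}+\|\Delta Z\|^\epsilon_{\bH^4}=O(\epsilon)$. By Taylor's formula,
\[
\Delta F=f_y\Delta Y+\sum_cf_c\Delta Z^c+R+R',\qquad |R'|=O(|\Delta Y|^2+|\Delta Z|^2).
\]
Apply It\^o's formula to $\Gamma\Delta Y$ under $\Q^\epsilon$, using \eqref{eq:diff} and $\Delta Y(t)=0$. The two linear terms in $\Delta F$ cancel, and the stochastic integrals are square-integrable martingales. We obtain
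\[
\epsilon\,\E^\epsilon\int_t^T\Gamma Zv\,ds
=-\E^\epsilon\Big[\Gamma(T)\Delta Y(T)+\int_t^T\Gamma R\,ds\Big]
+\E^\epsilon\int_t^T\Gamma\Big(\epsilon\sum_cv^cf_c\Delta Y-R'\Big)ds .
\]
The first term on the right is bounded by $C\E^\epsilon[\Gamma^*J]$, and the second is $O(\epsilon^2)$. Dividing by $\epsilon$ and using \eqref{eq:J} proves \eqref{eq:dual}.
\end{proof}

We next deduce regularity in time from \eqref{eq:dual}. When $\sigma=\Gamma=1$, the idea is to test against $v=\theta'=(Z-\theta)/h$, so that $\theta$ is a moving average of $Z$ and $Zv=hv^2+\theta\theta'$. The weights in the proof adapt this identity to unbounded and degenerate coefficients.

\begin{lemma}\label{lem:time}
There are $\zeta_i\in L^2(\F_{t_i};\R^{k\times\ell})$ such that
\[
\max_{i<n}\E|\zeta_i|^2\le CA^2,\qquad \sum_{i<n}\E\int_{t_i}^{t_{i+1}}|Z-\zeta_i|^2ds\le CA^2h .
\]
In particular, $\E\int_{t_i}^{t_{i+1}}|Z|^2ds\le CA^2h$ for every $i$.
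\end{lemma}

\begin{proof}
Put $G(s)=\sup_{t\le u\le s}|\Gamma^{-1}(u)|\ge1$ and $\rho=(GN)^{-2}$. The process $\rho$ is continuous and nonincreasing. Define $\Theta$, with values in $\R^{k\times d}$, and $V$, with values in $\R^{k\times\ell}$, by
\begin{equation}\label{eq:filter}
\Theta(s)=\int_t^sV\sigma^\top du,\qquad V=h^{-1}G^2\big(\Gamma Z-\rho\,\Theta\sigma\big).
\end{equation}
This is a pathwise linear differential equation for $\Theta$, and its coefficient $h^{-1}N^{-2}\sigma\sigma^\top$ is bounded by $K^2/h$. Hence $\Theta$ is adapted. By Gronwall's lemma, $\Theta^*$ and $\int_t^T|V|^2ds$ have all moments.

Let $S\le T$ be a stopping time. Apply \eqref{eq:dual} with $v$ equal to the $j$-th row of $V\mathbf 1_{[t,S]}$, take the $j$-th coordinate, and sum over $j$. Truncation of $V$ and dominated convergence justify this choice of $v$. We find
\[
\E\int_t^S\langle\Gamma Z,V\rangle\,ds\le B,\qquad B:=CA\|\Theta\|_{\bS^q}<\infty .
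\]
By \eqref{eq:filter}, $\langle\Gamma Z,V\rangle=hG^{-2}|V|^2+\frac12\rho\frac{d}{ds}|\Theta|^2$. Put $M=\sqrt\rho\,|\Theta|$. Since $\rho$ is nonincreasing, integration by parts gives $\int_t^S\rho\,d|\Theta|^2\ge M(S)^2$. Consequently,
\begin{equation}\label{eq:energy}
h\,\E\int_t^SG^{-2}|V|^2ds+\tfrac12\E M(S)^2\le B .
\end{equation}

Stopping when $M$ reaches a level $\lambda$ gives $\lambda^2\PP(M^*\ge\lambda)\le2B$. Therefore $\|M^*\|_{q_1}\le C\sqrt B$ for $q_1=(q+2)/2<2$. Since $\Theta^*\le G(T)N(T)M^*$ and $q<q_1$, H\"older's inequality gives $\|\Theta\|_{\bS^q}\le C\sqrt B$. Thus $B\le CA\sqrt B$, that is, $B\le CA^2$.

Now put $\zeta=\rho\,\Gamma^{-1}\Theta\sigma$ and $\zeta_i=\zeta(t_i)$. Then $|\zeta|\le KM$ and $|Z-\zeta|\le hG^{-1}|V|$. So \eqref{eq:energy} gives
\[
\E|\zeta_i|^2\le CA^2,\qquad \E\int_t^T|Z-\zeta|^2ds\le CA^2h .
\]
It remains to compare $\zeta(s)$ with $\zeta_i$ for $s\in[t_i,t_{i+1}]$. Let
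\[
\chi_i=\sqrt h+\frac{\|X_{t_{i+1}}-X_{t_i}\|_\infty}{N(t_i)}+\sup_{t_i\le u\le t_{i+1}}\frac{|\Gamma^{-1}(u)-\Gamma^{-1}(t_i)|}{G(t_i)} .
\]
By \eqref{eq:Xmom} and \eqref{eq:Gmom}, $\E[\chi_i^2\,|\,\F_{t_i}]\le Ch$. Moreover,
\[
|\sigma(s)-\sigma(t_i)|\le KN(t_i)\chi_i,\qquad
0\le1-\frac{\rho(s)}{\rho(t_i)}\le2\log\frac{G(s)}{G(t_i)}+2\log\frac{N(s)}{N(t_i)}\le2\chi_i .
\]
In $\zeta(s)$, replace $\Theta$, $\Gamma^{-1}$, $\sigma$ and $\rho$, in this order, by their values at $t_i$. Since $G$ and $N$ are nondecreasing, this gives
\[
|\zeta(s)-\zeta_i|\le K^2\int_{t_i}^sG^{-1}|V|\,du+4K\chi_iM(t_i).
\]
We square, integrate and use \eqref{eq:energy} again:
\[
\sum_{i<n}\E\int_{t_i}^{t_{i+1}}|\zeta-\zeta_i|^2ds\le Ch^2\,\E\int_t^TG^{-2}|V|^2ds+Ch\max_{i<n}\E M(t_i)^2\le CA^2h .\qedhere
\]
\end{proof}

The next lemma is the Gaussian Poincar\'e inequality, in a form that needs only difference quotients. We write $\E'$ for expectation over auxiliary random variables independent of $W$.

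\begin{lemma}\label{lem:poincare}
Let $\psi_1,\dots,\psi_J$ be bounded and orthonormal in $L^2([t,T];\R^\ell)$. Put $\xi_j=\int_t^T\psi_j\cdot dW$, and let $\mathcal R$ be the $\sigma$-field generated by $W^\perp=W-\sum_j\xi_j\int_t^\cdot\psi_j\,du$. Let $\beta$ be a random vector in $\R^J$ with finitely many values and $\E'[\beta\beta^\top]=I$. Then
\[
\big\|\Xi-\E[\Xi\,|\,\mathcal R]\big\|_2^2\le\E'\Big[\mathcal D\Big(\sum_j\beta_j\psi_j\Big)^2\Big].
\]
\end{lemma}

\begin{proof}
The vector $\xi$ is standard normal and independent of $\mathcal R$. Expand $\Xi=\sum_\mu\Xi_\mu H_\mu(\xi)$ in orthonormal Hermite polynomials, where $\Xi_\mu=\E[\Xi H_\mu(\xi)\,|\,\mathcal R]$. Fix a value of $\beta$ and let $v=\sum_j\beta_j\psi_j$. The shift defining $\mathcal D(v)$ replaces $\xi$ by $\xi+\epsilon\beta$ and leaves $W^\perp$ unchanged. The $\mu$-th coefficient of the difference quotient is therefore
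\[
\E\Big[\Xi\;\frac{H_\mu(\xi-\epsilon\beta)e^{\epsilon\beta\cdot\xi-\epsilon^2|\beta|^2/2}-H_\mu(\xi)}{\epsilon}\,\Big|\,\mathcal R\Big].
\]
Let $1_j$ be the $j$-th unit multi-index. The fraction converges in $L^2$ to
\[
\sum_j\beta_j(\xi_j-\partial_j)H_\mu(\xi)=\sum_j\beta_j\sqrt{\mu_j+1}\,H_{\mu+1_j}(\xi).
\]
By Bessel's inequality and Fatou's lemma,
\[
\sum_\mu\Big\|\sum_j\beta_j\sqrt{\mu_j+1}\;\Xi_{\mu+1_j}\Big\|_2^2\le\mathcal D(v)^2 .
\]
The $\E'$-expectation of the left side is $\sum_\mu(\mu_1+\dots+\mu_J)\|\Xi_\mu\|_2^2$, which is at least $\sum_{\mu\ne0}\|\Xi_\mu\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:bridge}
We have $\|\Xi-\E_n\Xi\|_2^2\le CA^2h$.
\end{lemma}

\begin{proof}
On each interval $[t_i,t_{i+1})$, take the $L^2$-normalized Haar functions of levels $0,\dots,l-1$, omitting the constant function. Denote the whole family by $(\psi_\nu)$. The primitives of the functions of level $j$ vanish at the grid points, are nonzero on disjoint intervals, and are bounded by $\frac12\sqrt h\,2^{-j/2}$. Hence, for any signs $\beta_\nu$,
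\begin{equation}\label{eq:bounded}
\sup_s\Big|\sum_\nu\beta_\nu\int_t^s\psi_\nu\,du\Big|\le\frac{\sqrt h}2\sum_{j\ge0}2^{-j/2}\le2\sqrt h .
\end{equation}

Let the $\beta_\nu$ and the coordinates of $\beta'\in\{-1,1\}^\ell$ be independent symmetric signs. We apply Lemma~\ref{lem:poincare} to the products of the $\psi_\nu$ with the coordinate vectors of $\R^\ell$, and to the random vector $(\beta_\nu\beta'_c)_{\nu,c}$, whose covariance is the identity. The corresponding direction is $v=\beta'\sum_\nu\beta_\nu\psi_\nu$. We estimate the processes $\theta$ and $\kappa$ of Lemma~\ref{lem:pert}, taking norms with respect to both $W$ and the signs.

We use two classical facts with dimension-free constants. Khintchine's inequality states that $\E'|\sum_j\beta_jx_j|^p\le C_p(\sum_j|x_j|^2)^{p/2}$ for independent symmetric signs $\beta_j$ and Euclidean vectors $x_j$. Kolmogorov's criterion states that, for $p>2$, a continuous process with $\|U(s)-U(s')\|_p\le\lambda|s-s'|^{1/2}$ satisfies $\|U-U(t)\|_{\bS^p}\le C_p\lambda$.

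Put $\varsigma(s)=\sigma(s)\beta'$. Khintchine's inequality, Assumption~\ref{as:sde} and \eqref{eq:Xmom} give $\|\varsigma(t)\|_p\le C$ and $\|\varsigma(s)-\varsigma(s')\|_p\le C|s-s'|^{1/2}$. Therefore $\|\varsigma\|_{\bS^p}\le C$. Since each $\psi_\nu$ has mean zero on every step,
\[
\theta(s)=\varsigma(\underline s)\sum_\nu\beta_\nu\int_t^s\psi_\nu\,du+U(s),\qquad
U(s)=\sum_\nu\beta_\nu\int_t^s\big(\varsigma(u)-\varsigma(\underline u)\big)\psi_\nu(u)\,du .
\]
Condition on $(W,\beta')$ and apply the inequalities of Khintchine and Bessel. For $s<s'$, this gives
\[
\|U(s')-U(s)\|_p\le C\Big\|\Big(\int_s^{s'}|\varsigma(u)-\varsigma(\underline u)|^2du\Big)^{1/2}\Big\|_p\le C\sqrt{h(s'-s)} .
\]
Kolmogorov's criterion and \eqref{eq:bounded} now yield $\|\theta\|_{\bS^p}\le C\sqrt h$.

In estimating $\kappa(s)$, we may subtract $\zeta_i$ from $Z$ on each step completed by time $s$. Bessel's inequality then gives
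\[
\E'|\kappa(s)|^2=\sum_\nu\Big|\int_t^sZ\psi_\nu\,du\Big|^2\le\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z-\zeta_i|^2du+\int_{\underline s}^s|Z|^2du .
\]
So $\sup_s\|\kappa(s)\|_2^2\le CA^2h$ by Lemma~\ref{lem:time}. Write $\mathcal R_l$ for the $\sigma$-field in Lemma~\ref{lem:poincare}. That lemma, \eqref{eq:dir} and Jensen's inequality give
\[
\big\|\Xi-\E[\Xi\,|\,\mathcal R_l]\big\|_2^2\le CA^2h,
\]
uniformly in $l$.

Finally, $\mathcal R_l$ contains $\G_n$ and is independent of the Haar coefficients of $W$ of levels below $l$. If $\Xi'$ is a function of the increments and finitely many Haar coefficients, then $\E[\Xi'|\mathcal R_l]=\E_n\Xi'$ for large $l$. Such variables are dense in $L^2$ by the L\'evy--Ciesielski expansion. Hence $\E[\Xi\,|\,\mathcal R_l]\to\E_n\Xi$ in $L^2$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Under the assumptions of this subsection, $\Err(\bar x)\le CA^2h$.
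\end{proposition}

\begin{proof}
We have $Y(t_i)=\E[g(X)+\int_{t_i}^TF\,ds\,|\,\F_{t_i}]$. By \eqref{eq:commute},
\[
|Y(t_i)-\bar y_i|\le C\,\E\big[\,|\Xi-\E_n\Xi|\,\big|\,\F_{t_i}\big].
\]
Doob's inequality and Lemma~\ref{lem:bridge} bound the first term of $\Err(\bar x)$. For the second term, we use in addition that, by \eqref{eq:Ymom} and Lemma~\ref{lem:time},
\[
\E\sup_{t_i\le s\le t_{i+1}}|Y(s)-Y(t_i)|^2\le2h\|F\|_{\bH^2}^2+8\,\E\int_{t_i}^{t_{i+1}}|Z|^2ds\le CA^2h .
\]
For the third term, note that $\bar z_i$ minimizes $\E\int_{t_i}^{t_{i+1}}|Z-z|^2ds$ over $z\in L^2(\G_i)$, and that $\E_n\zeta_i\in L^2(\G_i)$ by \eqref{eq:commute}. Since $Z-\E_n\zeta_i=(Z-\E_nZ)+\E_n(Z-\zeta_i)$, Lemmas~\ref{lem:bridge} and~\ref{lem:time} complete the proof.
\end{proof}

\subsection{Main results}

We now remove Assumption~\ref{as:smooth}. The coefficients $b$ and $\sigma$ need no smoothing, and the following lemma handles $g$.

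\begin{lemma}\label{lem:gsmooth}
Let Assumption~\ref{as:bsde}(i) hold, and let $0<\eta\le1$. There is a functional $g^\eta$ such that $|g^\eta(\omega)-g(\omega)|\le\sqrt k\osc(\omega,\eta)$ and, whenever $\|\omega'-\omega\|_\infty\le\eta$,
\[
|g^\eta(\omega')-g^\eta(\omega)|\le\sqrt k\,\eta^{-1}\osc(\omega,3\eta)\,\|\omega'-\omega\|_\infty .
\]
\end{lemma}

\begin{proof}
Working coordinatewise, we may assume that $k=1$. Put
\[
S(\omega,u)=\sup_{\|\omega'-\omega\|_\infty<u}g(\omega'),\qquad g^\eta(\omega)=\frac1\eta\int_0^\eta S(\omega,u)\,du .
\]
The first bound is immediate. Let $\lambda=\|\omega'-\omega\|_\infty\le\eta$. Since $S(\omega',u)\le S(\omega,u+\lambda)$,
\[
g^\eta(\omega')-g^\eta(\omega)\le\frac1\eta\int_0^\lambda\big(S(\omega,\eta+u)-S(\omega,u)\big)du\le\frac\lambda\eta\osc(\omega,2\eta).
\]
Now exchange $\omega$ and $\omega'$, and use $\osc(\omega',2\eta)\le\osc(\omega,3\eta)$.
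\end{proof}

The following theorem strengthens the $L^2$-regularity results of \cite{Zhang,JP}. Those results project onto the full $\sigma$-fields $\F_{t_i}$, whereas $\bar x$ depends only on the increments.

\begin{theorem}\label{thm:reg}
Let Assumptions~\ref{as:sde} and~\ref{as:bsde} hold. Then $\Err(\bar x)\le C|\pi|^\alpha$ for every partition with $|\pi|\le1$.
\end{theorem}

\begin{proof}
Take $\eta=\sqrt h/3$. Let $f^\eta$ be the convolution of $f$ in $(y,z)$ with a smooth probability density supported in the ball of radius $\eta$. Then $|f^\eta-f|\le2L\eta$. The pair $(f^\eta,g^\eta)$ satisfies Assumption~\ref{as:bsde}(i),(ii) with the same $L$ and with $K$ replaced by $C$. The functional $g^\eta$ is continuous, so it is measurable on the separable set of paths where we evaluate it. Assumption~\ref{as:smooth} holds with $\eta_0=\eta$ and $\Lambda=\sqrt k\,\eta^{-1}\osc(X,3\eta)$. By Assumption~\ref{as:bsde}(iii), $A^2h\le Ch^\alpha$.

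Let $(Y^\eta,Z^\eta)$ solve the backward equation with data $(f^\eta,g^\eta)$. Lemma~\ref{lem:stab}(ii) gives
\[
\|Y-Y^\eta\|_{\bS^2}+\|Z-Z^\eta\|_{\bH^2}\le C\big(\|\osc(X,\eta)\|_2+\eta\big)\le Ch^{\alpha/2}.
\]
As a function of $(Y,Z)$, the quantity $\Err(\bar x)^{1/2}$ is a seminorm. By the inequalities of Doob and Jensen, it is bounded by $C(\|Y\|_{\bS^2}+\|Z\|_{\bH^2})$. Applying Proposition~\ref{prop:smooth} to $(Y^\eta,Z^\eta)$ proves the theorem.
\end{proof}

We turn to the iteration. For $\lambda>0$, put $w_i=\prod_{j<i}(1+\lambda h_j)$, so that $1\le w_i\le e^{\lambda T}$. For a sequence $\phi$ of random variables and for $x=(y,z)\in\mathcal V$, define
\[
[\phi]_\lambda^2=\sum_{i<n}w_{i+1}h_i\E|\phi_i|^2,\qquad [x]_\lambda=[y]_\lambda+[z]_\lambda,\qquad
\tn{x}^2=\E\max_{i\le n}|y_i|^2+\sum_{i<n}h_i\E|z_i|^2 .
\]

\begin{lemma}\label{lem:contr}
Let $\lambda\ge1/T$ and $c(\lambda)=L(\lambda^{-1/2}+2\lambda^{-1}+2h)$. For all $x,x'\in\mathcal V$,
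\[
[\Phi x-\Phi x']_\lambda\le c(\lambda)[x-x']_\lambda,\qquad \tn{\Phi x-\Phi x'}\le L\sqrt{5T}\,[x-x']_\lambda .
\]
\end{lemma}

\begin{proof}
Let $\phi_j$ be the difference of the two driver values at $t_j$, so that $[\phi]_\lambda\le L[x-x']_\lambda$. Write $(y,z)=\Phi x-\Phi x'$. Then $y_n=0$ and
\[
y_i=\E_iy_{i+1}+h_i\E_i\phi_i,\qquad z_i=h_i^{-1}\E_i[y_{i+1}\Delta W_i^\top].
\]
Bessel's inequality gives $|\E_iy_{i+1}|^2+h_i|z_i|^2\le\E_i|y_{i+1}|^2$. Together with Young's inequality, this yields, for any $\mu>0$,
\[
\frac{\E|y_i|^2}{1+\mu h_i}+h_i\E|z_i|^2\le\E|y_{i+1}|^2+\frac{h_i}\mu\E|\phi_i|^2 .
\]
Multiplying by $w_{i+1}$ and summing, we obtain
\[
\sum_{i<n}\Big(\frac{w_{i+1}}{1+\mu h_i}-w_i\Big)\E|y_i|^2+[z]_\lambda^2\le\frac1\mu[\phi]_\lambda^2 .
\]
For $\mu=\lambda$ the bracket vanishes, so $[z]_\lambda\le\lambda^{-1/2}[\phi]_\lambda$. For $\mu=\lambda/2$ it is at least $\frac12\lambda w_{i+1}h_i(1+\lambda h)^{-2}$, so $[y]_\lambda\le2(\lambda^{-1}+h)[\phi]_\lambda$. This proves the first bound. Since $|y_i|\le\E_i\sum_jh_j|\phi_j|$, Doob's inequality gives $\E\max_i|y_i|^2\le4T[\phi]_\lambda^2$. The second bound follows.
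\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:sde} and~\ref{as:bsde} hold. Suppose that $10L\sqrt{|\pi|}\le1$ and that $\delta$ in \eqref{eq:delta} is at most $1$. Then, for every $m\ge1$,
\begin{equation}\label{eq:main}
\Err(x^m)\le C\Big(\delta^\alpha+e^{C\sqrt m}\,\frac{(L^2T)^m}{m!}\Big).
\end{equation}
In particular, for $\widetilde X=X^{\pi,\tau}$ and sufficiently small $|\pi|$, the bound holds with $\delta$ replaced by
\begin{enumerate}[(i)]
\item $\ell^2|\pi|$ for the exit rule;
\item $|\pi|$ for the continuous rule;
\item $\ell|\pi|\log(1/|\pi|)$ for the grid rule, which gives the scheme of \cite{JP}.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (i)--(iii) follow from \eqref{eq:main} and Lemma~\ref{lem:euler}. To prove \eqref{eq:main}, we show that $\bar x$ is almost a fixed point of $\Phi$. Put $Q=\|X-\widetilde X\|_\infty$, so that $\|Q\|_{p_0}\le\sqrt\delta$.

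\emph{Step 1: the terminal value.}
The growth bound on $g$ gives $\|\osc(X,\eta)\|_r\le C\eta^a$ for $\eta\ge1$. With Assumption~\ref{as:bsde}(iii), this implies $\|\osc(X,2^j\sqrt\delta)\|_r\le C2^{ja}\delta^{\alpha/2}$ for all $j\ge0$. Split the probability space into $\{Q<\sqrt\delta\}$ and the events $\{2^{j-1}\sqrt\delta\le Q<2^j\sqrt\delta\}$ for $j\ge1$. The $j$-th event has probability at most $2^{-(j-1)p_0}$, and $p_0(1-2/r)=6a$. By H\"older's inequality,
\begin{equation}\label{eq:gerr}
\E|g(X)-g(\widetilde X)|^2\le C\delta^\alpha\Big(1+\sum_{j\ge1}2^{2ja}2^{-6a(j-1)}\Big)\le C\delta^\alpha .
\end{equation}

\emph{Step 2: the driver.}
Let $\phi_i=f(t_i,\widetilde X_{t_i},\bar y_i,\bar z_i)$, and put $R(s)=F(s)-\phi_i$ on $[t_i,t_{i+1})$. Then
\begin{align*}
|R(s)|\le{}&L\big(|Y(s)-\bar y_i|+|Z(s)-\bar z_i|\big)\\
&+K(1+2\|X\|_\infty+Q)^a\,\big(1+|Y(s)|+|Z(s)|\big)\,\big(\sqrt h+\|X_s-X_{\underline s}\|_\infty+Q\big).
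\end{align*}
Theorem~\ref{thm:reg} controls the first line. In the second line, the first factor has $L^6$ norm at most $C$, because $p_0\ge6a$. The other two factors have $\bH^6$ norms at most $C$ and $C\sqrt\delta$, respectively. The Cauchy--Schwarz inequality in time and H\"older's inequality give
\begin{equation}\label{eq:ferr}
\Big\|\int_t^T|R|\,ds\Big\|_2\le C\delta^{\alpha/2}.
\end{equation}

\emph{Step 3: the discretization error.}
Let $(U,V)$ be the adapted solution of
\[
U(s)=g(X)-g(\widetilde X)+\int_s^TR\,du-\int_s^TV\,dW .
\]
By \eqref{eq:gerr}, \eqref{eq:ferr} and Lemma~\ref{lem:stab}(ii), $\|U\|_{\bS^2}+\|V\|_{\bH^2}\le C\delta^{\alpha/2}$. Subtracting this equation from \eqref{eq:fbsde} gives
\[
g(\widetilde X)+\sum_{j\ge i}h_j\phi_j=Y(t_i)-U(t_i)+\int_{t_i}^T(Z-V)\,dW .
\]
Insert this identity in \eqref{eq:scheme}, noting that $\phi_i$ is $\F_{t_i}$-measurable. The components of $\bar x-\Phi\bar x$ are then $\E_iU(t_i)$ and $h_i^{-1}\E_i\int_{t_i}^{t_{i+1}}V\,ds$. The inequalities of Doob and Jensen give $\tn{\bar x-\Phi\bar x}\le C\delta^{\alpha/2}$.

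Since $2Lh\le1/5$, there is $\lambda_0\ge1/T$, depending only on $L$ and $T$, with $c(\lambda_0)\le1/2$. Neither $\Phi$ nor $[\cdot]_{\lambda_0}$ involves the component $y_n$. So Lemma~\ref{lem:contr} and the contraction principle give a unique fixed point $x^\infty$ of $\Phi$, and $[\bar x-x^\infty]_{\lambda_0}\le2[\bar x-\Phi\bar x]_{\lambda_0}\le C\delta^{\alpha/2}$. By the second bound of that lemma,
\begin{equation}\label{eq:fixed}
\tn{\bar x-x^\infty}\le\tn{\bar x-\Phi\bar x}+\tn{\Phi\bar x-\Phi x^\infty}\le C\delta^{\alpha/2}.
\end{equation}
In particular, $\tn{x^\infty}\le C$ by \eqref{eq:Ymom}.

\emph{Step 4: the iteration error.}
Take $\lambda=m/T$. Then $[x^\infty]_\lambda^2\le Ce^m$ and $L^2T\le m\,c(\lambda)^2$. Lemma~\ref{lem:contr} gives
\[
\tn{x^m-x^\infty}^2\le5L^2T\,c(\lambda)^{2m-2}[x^\infty]_\lambda^2\le Cm\big(e\,c(\lambda)^2\big)^m .
\]
If $mh\le T$, then $c(\lambda)\le L\sqrt{T/m}\,(1+4\sqrt{T/m})$. Using $m!\le e\sqrt m\,(m/e)^m$, we obtain
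\[
\tn{x^m-x^\infty}^2\le Cm^{3/2}e^{8\sqrt{Tm}}\,\frac{(L^2T)^m}{m!}.
\]
If $mh>T$, then $c(\lambda)\le5L\sqrt h\le1/2$, and
\[
\tn{x^m-x^\infty}^2\le Ch\,m(e/4)^{m-1}\le Ch .
\]
Since $\Err(x^m)\le2\Err(\bar x)+4\tn{x^m-\bar x}^2$, these bounds, \eqref{eq:fixed} and Theorem~\ref{thm:reg} prove \eqref{eq:main}.
\end{proof}

\begin{remark}
Part (iii) with $\alpha=1$ implies the main theorem of \cite{JP}, and part (i) gives \eqref{eq:new}. There is no conflict with the lower bound in \cite{JP}. In that example $X=W$ is scalar and $g$ is the size of the largest jump. The largest jump is of order $(h\log(1/h))^{1/2}$ for the grid rule, but it is at most $\sqrt h$ for the exit rule.
\end{remark}

The constant in Theorem~\ref{thm:main} is uniform over all data that satisfy the assumptions with given parameters. In this sense both terms are sharp.

\begin{proposition}\label{prop:sharp}
Let $t=0$, $d=\ell=1$ and $X=W$.
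\begin{enumerate}[(i)]
\item Let $f=0$ and $\alpha\in(0,1]$. For every partition with $|\pi|\le1$, there is a scalar functional $g$ with $|g|\le1$ and $|g(\omega)-g(\omega')|\le2\|\omega-\omega'\|_\infty^\alpha$ such that
\[
\inf_{x\in\mathcal V}\Err(x)\ge\tfrac12(1-e^{-1/4})^2|\pi|^\alpha .
\]
\item Let $k=2$ and $f=Lz$. For every $m\ge1$, there is a $1$-Lipschitz functional $g$ with $|g|\le\sqrt T$ such that, for uniform partitions and any sampling rules,
\[
\liminf_{n\to\infty}\max\{\Err(x^m),\Err(x^{m+1})\}\ge\frac{T}{4e\,m^{3/2}}\,\frac{(L^2T)^m}{m!}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $s_0$ be the midpoint of a longest step $[t_i,t_{i+1}]$, and let $g(\omega)=h^{\alpha/2}\sin(\omega(s_0)/\sqrt h)$. The stated bounds on $g$ hold, and $Y(t_{i+1})=g(W)$. Given $\G_n$, the variable $W(s_0)/\sqrt h$ is normal with variance $1/4$ and some mean $\mu$. The conditional variance of its sine is
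\[
\tfrac12(1-e^{-1/4})(1+e^{-1/4}\cos2\mu)\ge\tfrac12(1-e^{-1/4})^2 .
\]
Since $y_{i+1}$ is $\G_n$-measurable, the claim follows.

(ii) Identify $\R^2$ with $\mathbb C$. Let $\vartheta=\sqrt{m/T}$ and $g(\omega)=\vartheta^{-1}e^{\mathrm i\vartheta\omega(T)}$, and put $M_i=\E_ig(W)$. For $j>i$, we have $\E_i[M_j\Delta W_i]=\mathrm i\vartheta hM_i$. Induction in \eqref{eq:scheme} shows that the iterate $x^l=(y^l,z^l)$ is given by
\[
y^l_i=M_i\sum_{j<l}\binom{n-i}j(\mathrm iL\vartheta h)^j,\qquad
z^l_i=\mathrm i\vartheta M_i\sum_{j<l}\binom{n-i-1}j(\mathrm iL\vartheta h)^j .
\]
Since $|M_0|^2=Te^{-m}/m$ and $h=T/n$,
\[
\lim_{n\to\infty}|y_0^{m+1}-y_0^m|^2=\frac Tm\,e^{-m}\frac{(L^2Tm)^m}{(m!)^2}\ge\frac T{e\,m^{3/2}}\,\frac{(L^2T)^m}{m!}.
\]
One of $y_0^m$ and $y_0^{m+1}$ is at distance at least $\frac12|y_0^{m+1}-y_0^m|$ from $Y(0)$.
\end{proof}

\section{Applications}\label{sec:appl}

The following three problems are treated numerically in \cite{JP}, where it is noted that they do not satisfy the assumptions of the convergence theorem. In each case $d=\ell=k=1$, and we use the exit rule.

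\subsection{A nonlinear equation from a zero-sum game}

Let $\sigma>0$ be constant, let $b=0$, and put $S(s,\omega)=\omega(s)+\int_0^s\omega(u)\,du$. Example II of \cite{JP} has the terminal functional $g(\omega)=\cos S(T,\omega)$ and the driver
\[
f=\min_{\underline\mu\le\mu\le\overline\mu}\frac{\mu z}\sigma+(\sin S)^+(\overline\mu+\omega(s))-(\sin S)^-(\underline\mu+\omega(s))+\frac{\sigma^2}2\cos S .
\]
Since
\[
|S(s,\omega)-S(s',\omega')|\le(1+T)\|\omega_s-\omega'_{s'}\|_\infty+|s-s'|(\|\omega\|_\infty+\|\omega'\|_\infty),
\]
Assumption~\ref{as:bsde} holds with $a=2$ and $\alpha=1$. Hence the bound \eqref{eq:new} applies.

\subsection{Path-dependent dividends}

Let $X$ be a geometric Brownian motion with drift $\mu$, volatility $\sigma$ and a positive initial path, and let $g$ be Lipschitz. With short rate $r_0$ and positive constants $c_1,c_2,c_3$, the driver is
\[
f=-r_0y-\frac{\mu+\mathsf d(s,\omega)-r_0}{\sigma}\,z,\qquad
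\mathsf d(s,\omega)=\Big(c_1\int_{s-c_2}^s\omega(u\vee0)\,du\Big)^+\wedge c_3 .
\]
The positive part does not alter the equation, because $X>0$. The Lipschitz constant of $f$ in the path grows like $|z|$, which is why $z$ is truncated in \cite{JP}. Assumption~\ref{as:bsde} allows this growth and holds with $a=\alpha=1$. Hence \eqref{eq:new} applies to the untruncated equation.

\subsection{Double-barrier digital options}

Let $X$ satisfy Assumption~\ref{as:sde}, let $f$ be any driver allowed by Assumption~\ref{as:bsde}, and let $g(\omega)=\mathbf 1_{\{B_1<\inf\omega,\ \sup\omega<B_2\}}$. Suppose that, for some constant $c$,
\begin{equation}\label{eq:anti}
\PP\big(|\inf X-B_1|\le\eta\big)+\PP\big(|\sup X-B_2|\le\eta\big)\le c\eta,\qquad 0<\eta\le1 .
\end{equation}
A distribution function is differentiable almost everywhere. So, for any given $X$, condition \eqref{eq:anti} holds for Lebesgue-almost every pair $(B_1,B_2)$.

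The oscillation $\osc(X,\eta)$ is at most $1$, and it vanishes outside the two events in \eqref{eq:anti}. Therefore $\|\osc(X,\eta)\|_r\le(c\eta)^{1/r}$. Given $\alpha<1/2$, take $r=1/\alpha$. Theorem~\ref{thm:main} then gives
\[
\Err(x^m)\le C\Big(|\pi|^{\alpha}+e^{C\sqrt m}\,\frac{(L^2T)^m}{m!}\Big)
\]
for small $|\pi|$, with $C$ depending also on $c$. Our argument needs $r>2$ and does not reach $\alpha=1/2$.

\section{Conclusion}\label{sec:con}

For Lipschitz data, the Brownian increments on a partition determine the solution of a path-dependent FBSDE with mean square error $O(|\pi|)$, as in the Markovian case. A Picard scheme with at most one additional sampling time per step on average attains this order, and its iteration error decays factorially. The same analysis covers systems, locally Lipschitz drivers and irregular payoffs. As in the main theorem of \cite{JP}, the conditional expectations are taken to be exact. The error from estimating them by regression or by neural networks is not analyzed here.

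\end{document}
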